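\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\MF}{\mathrm{MF}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\dsing}[1]{\bD_{Sg}(#1)}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}

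\title{Rational total spaces for nonaffine LG--models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth quasi-projective Landau--Ginzburg model has
the same category of matrix factorizations as a model whose total space
and fibers are rational. In particular, the derived category of any
smooth projective variety is the category of graded matrix
factorizations on a smooth rational variety, which can be taken
Calabi--Yau if the original variety is. We also realize its 2-periodic
derived category as the category of singularities of the only singular
fiber in a projective family of rational varieties.
\end{abstract}
\maketitle

\section*{Introduction}

In the paper \cite{MF} Orlov defined the category of matrix
factorizations $\MF(X,W)$ for a function $W$ on a scheme $X$ that need
not be affine. For smooth $X$ and flat $W$ he identified it with the
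triangulated category of singularities of the zero fiber. One would like
to know which categories arise in this way from total spaces of a given
kind, and how much of the total space the category remembers.

The main way to change a model without changing its category is
Kn\"orrer periodicity \cite{Kn}. Its global form is due to Orlov
\cite{Tr,Eq}, and graded and equivariant forms to Isik, Shipman and
Hirano \cite{Is,Sh,Hi}; for other variants see \cite{Te,Cr}. If $Y$ is
the zero locus of a regular section of a vector bundle $\cE$ on a smooth
variety $U,$ these theorems describe the derived category of $Y$ by an
LG--model on the total space of $\cE^\vee.$ Thus complete intersections
in toric varieties, and zero loci in Grassmannians, are described by
models with rational total spaces. An arbitrary variety comes with no
such presentation. Blowing it up in a projective space gives a rational
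variety, but its category is then only a semiorthogonal component of a
larger one.

In this paper we show that no presentation is needed. Over any field,
every smooth quasi-projective LG--model is equivalent to one with a
rational total space, rational fibers and the same critical scheme
(Theorem \ref{main}). In fact the total space can be made stably
birational to any given smooth variety with a rational point. For the
zero potential we obtain the bounded derived category of an arbitrary
smooth quasi-projective variety (Theorem \ref{graded}). If this variety
is projective, we can also make the potential a projective morphism, at
the cost of the grading (Theorem \ref{proj}).

The proof has two parts. First, Kn\"orrer periodicity remains true when
the vector bundle is replaced by a torsor. This allows us to use a
potential that is defined on a divisor and does not extend to the ambient
variety. Second, a weighted version of the deformation to the normal cone
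\cite[Ch.~5]{Fu} produces a rational variety containing a divisor
$\Tot(\cV\oplus\cV^\vee),$ where $\cV$ is a vector bundle on $Y.$ The
local computation in the first part is the usual one for Kn\"orrer
periodicity, and its rank one case is closely related to the blow-up
formula of Lunts and Schn\"urer \cite{LS}. What seems to be new is the
combination of the two parts and the resulting theorems.

These results can be compared with the question of Bondal whether the
derived category of every smooth projective variety embeds into that of a
smooth Fano variety. For complete intersections it was answered in
\cite{KKLL} by the projective form of the construction recalled above. We
fall short of answering it in general. We get an equivalence for every
variety, but the target is an LG--model, and its total space is rational
rather than Fano.

\section{Categories of factorizations}

Let $\kk$ be any field. A variety is an integral quasi-projective scheme
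over $\kk,$ and rationality is understood over $\kk.$ We write
$\Tot(\cE)$ for the vector bundle with sheaf of sections $\cE.$ An
LG--model is a smooth variety $X$ with a regular function $W.$ We allow
$W$ to be constant. The zero scheme of $dW$ is denoted by $\Crit(W).$

A factorization of $W$ is a $\mathbb{Z}/2$-graded quasi-coherent sheaf
$F$ with an odd endomorphism $d$ such that $d^2=W.$ The category
$\MF(X,W)$ of \cite{MF} is the quotient of the homotopy category of
locally free factorizations of finite rank by the subcategory generated
by the totalizations of short exact sequences. In particular, $\MF(X,0)$
is a 2-periodic derived category of $X.$ The coderived category
$\bD(X,W)$ is the quotient of the homotopy category of all factorizations
by the smallest triangulated subcategory that contains such totalizations
and is closed under direct sums.

We use the following known results.

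\begin{proposition}\label{known}
Let $(X,W)$ be an LG--model.
\begin{itemize}
\item[a)] {\rm(\cite[\S\S1.4, 1.5, 2.3]{EP})} The functor
$\MF(X,W)\to\bD(X,W)$ is fully faithful. Its essential image contains all
coherent factorizations and is a class of compact generators.
\item[b)] {\rm(\cite{MF})} Suppose that $W$ is not constant and put
$X_0=W^{-1}(0).$ The cokernel functor gives an equivalence
$\MF(X,W)\cong\dsing{X_0}.$ A coherent sheaf on $X_0$ corresponds to the
factorization which has this sheaf as its even part and has zero odd
part.
\item[c)] {\rm(\cite{Tr})} The category $\dsing{X_0}$ does not change if
$X_0$ is replaced by an open subset containing all its singular points.
\end{itemize}
\end{proposition}

Three further facts follow directly from the definition. Exact functors
that commute with direct sums descend to the coderived categories, and so
do adjunctions between them. A finite affine open cover gives a finite
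\v{C}ech resolution of any factorization $G$ by sums of factorizations
$j_*j^*G,$ where $j$ runs over the embeddings of intersections of members
of the cover. Finally, if $X$ is affine and $F$ is locally free of finite
rank, then morphisms from $F$ to any $G$ in $\bD(X,W)$ are just homotopy
classes of morphisms. Indeed, the complex of morphisms from $F$ is an
exact functor of $G$ that commutes with direct sums.

\begin{lemma}\label{zero}
If $X$ is affine and carries a vector field $\xi$ with $\xi(W)=1,$ then
$\bD(X,W)=0.$
\end{lemma}
\begin{proof}
A locally free factorization $(F,d)$ of finite rank has an even
connection $\nabla.$ The operator $h=[\nabla_\xi,d]$ is $\cO_X$-linear
and $dh+hd=[\nabla_\xi,d^2]=1.$ Thus the generators of
Proposition \ref{known}\,a) vanish.
\end{proof}

We also need a graded version. Let $X=\Spec_S\cA,$ where
$\cA=\bigoplus_{j\ge0}\cA_j$ and $\cA_0=\cO_S,$ and let $W$ be a section
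of $\cA_1.$ A graded factorization is a $\mathbb{Z}$-graded
quasi-coherent $\cA$-module, with $\cA_j$ placed in degree $2j,$ together
with an endomorphism $d$ of degree $1$ such that $d^2=W.$ We obtain a
category $\MF^{gr}(X,W)$ and a graded coderived category. Proposition
\ref{known}\,a) holds for them, since the results of
\cite[\S\S1.4, 1.5]{EP} are proved for graded curved algebras. For
$\cA=\cO_S$ and $W=0$ the category $\MF^{gr}(S,0)$ is $\bD^b(\coh S).$

\section{Kn\"orrer periodicity for torsors}

Let $U$ be a smooth variety and $\cE$ a vector bundle of rank $m\ge1$ on
it. Let $s$ be a section of $\cE$ whose zero scheme $D$ is a smooth
subvariety of codimension $m.$

\begin{definition}
A linear model over $(U,s)$ is a torsor $\rho:X\to U$ under
$\Tot(\cE^\vee)$ with a function $W$ on $X$ such that
$W(x+p)=W(x)+\langle p,s\rangle.$
\end{definition}

Locally on $U$ such a model has the form
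\begin{equation}\label{local}
X=U\times\bbA^m,\qquad W=\widetilde f+s_1p_1+\dots+s_mp_m,\qquad
\widetilde f\in\cO(U).
\end{equation}
Put $X_D=\rho^{-1}(D).$ Denote by $i:X_D\to X$ the embedding and by
$\pi:X_D\to D$ the projection. Then $W|_{X_D}=\pi^*f$ for a function $f$
on $D.$ We call $(D,f)$ the \emph{reduction} of $(X,W).$ The functions
$\widetilde f$ are local extensions of $f,$ but there need not be a
global one.

In the coordinates (\ref{local}) the scheme $\Crit(W)$ is given by the
equations $s=0$ and $d\widetilde f+\sum p_j\,ds_j=0.$ The forms $ds_j$
are a basis of the conormal bundle of $D.$ Hence $\pi$ induces an
isomorphism
\begin{equation}\label{crit}
\Crit(W)\cong\Crit(f).
\end{equation}

The functor $i_*\pi^*$ is exact, commutes with direct sums and preserves
coherence. It defines a functor $\Phi:\bD(D,f)\to\bD(X,W).$

\begin{lemma}\label{ff}
The functor $\Phi$ is fully faithful.
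\end{lemma}
\begin{proof}
By Proposition \ref{known}\,a) it is enough to prove that
$\Hom(F,G)\to\Hom(\Phi F,\Phi G)$ is bijective when $F$ is locally free
of finite rank and $G$ is arbitrary. The functor $\Phi$ commutes with
restriction to affine open subsets of $U$ and with direct images from
them. Using a \v{C}ech resolution of $G$ and adjunction, we may replace
$U$ by the members of a sufficiently fine affine cover and their
intersections. For a subset that does not meet $D$ there is nothing to
prove. So we may assume that $U=\Spec R,$ that the model has the form
(\ref{local}), that the forms $ds_j$ are everywhere independent, and that
both components of $F$ are free.

Suppose first that $m=1.$ Lift $F$ to a free $\mathbb{Z}/2$-graded
$R$-module $\widetilde F$ with an odd endomorphism $\widetilde d.$ Then
$\widetilde d^{\,2}=\widetilde f+sc$ for an even endomorphism $c.$ It
commutes with $\widetilde d,$ because $s$ is not a zero divisor. Let $K$
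be the sum of two copies of $\widetilde F[p],$ the second with the
opposite parity, and put
$$
\delta(a,b)=\bigl(\widetilde d a+sb,\ (p-c)a-\widetilde d b\bigr).
$$
Then $\delta^2=\widetilde f+sp=W.$ The map
$\varepsilon(a,b)=a\bmod s$ is a surjective morphism from $K$ to
$\Phi F=F[p].$ Its kernel is contracted by the homotopy
$(sa,b)\mapsto(0,a).$ Therefore $\varepsilon$ is an isomorphism in
$\bD(X,W).$

Let $H$ be the complex of morphisms from $F$ to $G.$ Since $s$
annihilates $G,$ the complex of morphisms from $K$ to $\Phi G=G[p]$ is,
up to signs, the cone of the map
$$
H[p]\longrightarrow H[p],\qquad \psi\mapsto p\psi-\psi c.
$$
This map is given by a monic polynomial of degree one in $p.$ Hence it is
injective, and the constants $H\subset H[p]$ map isomorphically onto its
cokernel. So the map $\varphi\mapsto\Phi(\varphi)\varepsilon$ from $H$ to
the cone is a quasi-isomorphism. This proves the lemma for all linear
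models with $m=1.$

For general $m$ let $D_j\subset U$ be the smooth subscheme
$s_1=\dots=s_j=0.$ The model
$(D_j\times\bbA^{m-j},\ \widetilde f+\sum_{l>j}s_lp_l)$ is the reduction
of the analogous model with index $j-1,$ which is linear of rank one in
$p_j.$ The functor $\Phi$ is the composition of the $m$ corresponding
functors.
\end{proof}

\begin{proposition}\label{knorrer}
Let $(X,W)$ be a linear model with reduction $(D,f).$ Then $\Phi$ is an
equivalence $\bD(D,f)\cong\bD(X,W),$ and it restricts to an equivalence
$\MF(D,f)\cong\MF(X,W).$
\end{proposition}
\begin{proof}
By Lemma \ref{ff} the essential image $\cL$ of $\Phi$ is a triangulated
subcategory closed under direct sums.

Let $G$ be a factorization on $X_D.$ The diagonal in $X_D\times_DX_D$ is
the zero scheme of the difference of the two projections, which is a
regular section of the pullback of $\cE^\vee.$ The diagonal and the terms
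of its Koszul resolution are flat over the second factor. Thus we obtain
an exact sequence of factorizations
$$
0\to\pi^*(\Lambda^m\cE\otimes\pi_*G)\to\dots\to
\pi^*(\cE\otimes\pi_*G)\to\pi^*\pi_*G\to G\to0.
$$
Here $\pi_*G$ is a factorization of $f,$ since the potential on $X_D$ is
$\pi^*f.$ It follows that $i_*G\in\cL.$

Next let $G$ be a factorization on $X$ whose components vanish outside
$X_D.$ It is the union of the subfactorizations $G_l$ annihilated by the
$l$-th power of the ideal of $X_D.$ The quotients $G_l/G_{l-1}$ belong to
$\cL$ by the previous step. The exact sequence
$0\to\bigoplus G_l\to\bigoplus G_l\to G\to0$ shows that $G\in\cL.$

Now let $G$ be arbitrary. Cover $U\setminus D$ by finitely many affine
open subsets on each of which the model has the form (\ref{local}) and
some $s_j$ is invertible. Consider the augmented \v{C}ech complex of $G$
for their preimages in $X.$ Its cohomology factorizations vanish outside
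$X_D,$ so its totalization belongs to $\cL.$ All its terms except $G$ are
zero in $\bD(X,W),$ by Lemma \ref{zero} applied to the fields
$s_j^{-1}\partial/\partial p_j.$ Hence $G\in\cL,$ and the first assertion
is proved.

Every compact object is a direct summand of an object of the triangulated
subcategory generated by a class of compact generators \cite{Ne}. Thus
$\Phi$ embeds $\MF(D,f)$ in $\MF(X,W)$ as a dense subcategory. By
Thomason's theorem \cite[Th.~2.1]{Th}, a dense triangulated subcategory
is the whole category if it surjects on the Grothendieck group.

The function $W$ is not constant, so by Proposition \ref{known}\,b) the
group $K_0(\MF(X,W))$ is a quotient of $K_0(\coh X_0)$ in which vector
bundles vanish. Recall that pullback to a torsor under a vector bundle is
surjective on the Grothendieck groups of coherent sheaves
\cite[\S7, Prop.~4.1]{Qu}. The scheme $X_0\setminus X_D$ is such a torsor
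over $U\setminus D,$ under the kernel of $s:\cE^\vee\to\cO.$ Since $U$ is
smooth, its Grothendieck group is generated by pullbacks of vector
bundles on $U.$ The scheme $X_0\cap X_D$ is such a torsor over
$f^{-1}(0).$ By the localization sequence, $K_0(\MF(X,W))$ is therefore
generated by the classes of the sheaves $i_*\pi^*\mathcal{G},$ where
$\mathcal{G}$ is coherent on $f^{-1}(0).$ These lie in the image of
$\MF(D,f).$
\end{proof}

The advantage of torsors is that every function on a divisor occurs as a
reduction.

\begin{lemma}\label{extend}
Let $D$ be a smooth irreducible divisor in a smooth variety $U,$ and let
$f$ be a nonconstant function on $D.$ Blow up $U\times\bbA^1$ along the
graph of $f,$ and let $X$ be the complement of the strict transform of
$D\times\bbA^1.$ Let $W$ be the projection of $X$ to $\bbA^1.$ Then
\begin{itemize}
\item[a)] $(X,W)$ is a linear model for the canonical section of
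$\cO_U(D),$ and its reduction is $(D,f);$
\item[b)] for every $\lambda\in\kk$ the fiber $W^{-1}(\lambda)$ is
integral and birational to $U.$
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $s$ be a local equation of $D$ and $\widetilde f$ a local
extension of $f.$ The ideal of the graph is $(s,W-\widetilde f).$ Thus
$X$ is locally the spectrum of $\cO_U[p],$ where $p=(W-\widetilde f)/s.$
If we multiply $s$ by a unit, then $p$ is divided by this unit. If we
change $\widetilde f,$ then $p$ is translated by a function on $U.$ So
$X$ is a torsor under $\Tot(\cO_U(-D))$ and $W=\widetilde f+sp.$

b) The fiber is a Cartier divisor in $X,$ so it is Cohen--Macaulay of
pure dimension $\dim U.$ Over $U\setminus D$ it projects isomorphically.
Its part over $D$ is an $\bbA^1$-bundle over $f^{-1}(\lambda)$ and has
dimension at most $\dim U-1.$ The assertion follows.
\end{proof}

\section{LG--models with rational total spaces}

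Let $Y$ be a smooth variety. We need a rational variety which contains
$Y$ and on which the normal bundle of $Y$ extends. We first construct one
where this holds for the graded pieces of a filtration of the normal
bundle.

Embed $Y$ as a closed subvariety of codimension $c\ge1$ in an open subset
$P$ of a projective space. The normal bundle $\cN$ is a quotient of
$\cT_P|_Y,$ so it is generated by finitely many sections. Hence it is the
pullback of the universal quotient bundle $\cQ$ under a map from $Y$ to a
Grassmannian $\mathrm{Gr}.$ Taking $T=P\times\mathrm{Gr}$ and the graph
of this map, we obtain the following data:
\begin{itemize}
\item[$(*)$] a variety $T,$ a smooth morphism $T\to P$ with a section
over $Y,$ and a vector bundle $\cQ$ on $T$ whose restriction to this
section is $\cN.$
\end{itemize}
For any data $(*)$ we regard $Y$ as a closed subvariety of $T$ and put
$$
\cE=\cQ\oplus\cT_{T/P},\qquad \cV=\cE|_Y.
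$$
If $Y'=T\times_PY,$ then $Y\subset Y'\subset T$ and
$\cV=\cN_{Y'/T}|_Y\oplus\cN_{Y/Y'}.$ The normal bundle of $Y$ in $T$ is
an extension of these two summands which need not split. This is the
reason for the unequal weights in the next lemma.

\begin{lemma}\label{degen}
Let $I'\subset I$ be the ideals of $Y'$ and $Y$ in $T,$ and put
$$
U=\Spec_T\cO_T\bigl[t,\ t^{-1}I,\ t^{-2}I'\bigr],
$$
where the algebra is taken inside $\cO_T[t,t^{-1}].$ Then $U$ is a
variety and $t:U\to\bbA^1$ is smooth. The open subset $t\ne0$ is
$T\times\Gm,$ and the fiber $U_0$ over zero is isomorphic to $\Tot(\cV)$
as a scheme over $T.$ The canonical bundle $\omega_U$ is isomorphic to
the pullback of $\omega_T.$
\end{lemma}
\begin{proof}
The scheme $U$ is integral, and it is affine and of finite type over $T.$
Over $T\setminus Y$ the algebra is $\cO_T[t,t^{-1}].$ Near a point of $Y$
choose generators $x_1,\dots,x_c$ of $I'$ and functions $z_1,\dots,z_e$
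such that $I=(x,z)$ and the map $(x,z)$ to $\bbA^{c+e}$ is smooth. By
flatness of this map, $U$ is locally the base change of
$$
\bbA^{c+e+1}\longrightarrow\bbA^{c+e},\qquad (u,v,t)\mapsto(t^2u,\,tv).
$$
Therefore $U$ is smooth over $\bbA^1,$ and $U_0$ is locally
$\Spec\cO_Y[u,v].$

The maps $a\mapsto t^{-2}a$ on $I'$ and $a\mapsto t^{-1}a$ on $I$ induce
globally defined maps
$$
I'/II'\longrightarrow\cO_{U_0},\qquad
I/(I^2+I')\longrightarrow\cO_{U_0},
$$
because $t^{-2}II',$ $t^{-1}I^2$ and $t^{-1}I'$ lie in $t\cO_U.$ Their
sources are the duals of the two summands of $\cV,$ and they send the
local bases $x$ and $z$ to $u$ and $v.$ Thus $U_0\cong\Tot(\cV).$

The Jacobian of the birational morphism $U\to T\times\bbA^1$ has the same
divisor as the function $t^{2c+e}.$ This gives the last assertion.
\end{proof}

Let $U'\to U$ be the total space of the pullback of $\cE^\vee.$ The
equation $t=0$ defines in it the smooth divisor
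\begin{equation}\label{divisor}
D=\Tot(\cV\oplus\cV^\vee)\subset U'.
\end{equation}
We write $(v,q)$ for points in the fibers of $D$ over $Y.$

\begin{theorem}\label{main}
Let $(Y,w)$ be any LG--model. There is an LG--model $(X,W),$ with $W$
flat, such that the variety $X$ and the fibers $W^{-1}(\lambda)$ are
rational, $\Crit(W)\cong\Crit(w),$ and
$$
\MF(Y,w-\lambda)\cong\MF(X,W-\lambda)\qquad\text{for all }\lambda\in\kk.
$$
Moreover,
\begin{itemize}
\item[a)] if $\omega_Y$ is trivial, then $X$ can be chosen so that
$\omega_X$ is trivial;
\item[b)] instead of being rational, $X$ and these fibers can be chosen
stably birational to any given smooth variety $B$ with a $\kk$-point.
\end{itemize}
\end{theorem}
\begin{proof}
Choose data $(*)$ and consider the nonconstant function
$f=w+\langle q,v\rangle$ on the divisor (\ref{divisor}). The projection
$D\to\Tot(\cV)$ makes $(D,f)$ a linear model for the tautological section
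$v.$ Its reduction is $(Y,w).$ On the other hand, Lemma \ref{extend}
applied to $D\subset U'$ gives a linear model $(X,W)$ over $U'$ with
reduction $(D,f).$ Both statements remain true when $\lambda$ is
subtracted from the three potentials. Applying Proposition \ref{knorrer}
twice we get
\begin{equation}\label{chain}
\MF(Y,w-\lambda)\cong\MF(D,f-\lambda)\cong\MF(X,W-\lambda).
\end{equation}
The critical schemes are isomorphic by (\ref{crit}).

The varieties $U,$ $U'$ and $X$ are birational to products of $T$ with
affine spaces. By Lemma \ref{extend}\,b) so are the fibers of $W.$ For
$T=P\times\mathrm{Gr}$ all of them are rational. For b) take
$T=P\times\mathrm{Gr}\times B$ and use the $\kk$-point of $B$ to define
the section over $Y.$

It remains to prove a). The divisor $D$ is principal, so the relative
canonical bundle of $X\to U'$ is trivial. By Lemma \ref{degen}, the
bundle $\omega_X$ is the pullback of
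$$
\omega_T\otimes\det\cE\cong\omega_P\otimes\det\cQ.
$$
Let $T$ be the $\Gm$-torsor of trivializations of the line bundle
$\omega_P\boxtimes\det\cQ$ on $P\times\mathrm{Gr}.$ It is rational and
smooth over $P.$ The restriction of this line bundle to $Y$ is
$\omega_Y,$ so a trivialization of $\omega_Y$ lifts $Y$ to $T.$ For these
data $(*)$ the bundle $\omega_X$ is trivial.
\end{proof}

When $w=0,$ the construction is compatible with gradings.

\begin{theorem}\label{graded}
For any smooth variety $Y$ there is a graded LG--model $(X,W)$ with
rational total space such that $\Crit(W)\cong Y$ and
$$
\bD^b(\coh Y)\cong\MF^{gr}(X,W).
$$
If $\omega_Y$ is trivial, then $\omega_X$ can be taken trivial.
\end{theorem}
\begin{proof}
Take the model of Theorem \ref{main} for $w=0.$ Give weight $0$ to the
functions on $U,$ and weight $1$ to the fiber coordinates of $U'\to U$
and to the coordinate $W.$ The function $f=\langle q,v\rangle$ has weight
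$1,$ so its graph is homogeneous and $X$ is graded. Over an affine open
subset of $U$ we can take an extension $\widetilde f$ of weight $1,$ and
then $p=(W-\widetilde f)/t$ has weight $1.$ Thus $(X,W)$ is a graded
model with $S=U,$ and $(D,f)$ is a graded model with $S=U_0.$

The proofs of Lemma \ref{ff} and of the first assertion of Proposition
\ref{knorrer} apply to the graded versions of both functors in
(\ref{chain}). Indeed, in both cases the section $s$ comes from $S,$ so
all open covers can be pulled back from $S.$ By the graded Nakayama
lemma, a graded locally free module of finite rank has a homogeneous
basis locally on $S.$ The lift $\widetilde d$ and the connection in Lemma
\ref{zero} can then be chosen homogeneous. The terms of $K$ and of the
Koszul resolution only acquire shifts of the grading.

Hence the graded coderived categories of $(Y,0)$ and $(X,W)$ are
equivalent, and $\bD^b(\coh Y)=\MF^{gr}(Y,0)$ is embedded in
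$\MF^{gr}(X,W)$ as a dense subcategory. The bounded derived category of
an abelian category is idempotent complete \cite{BS}. Therefore this
embedding is an equivalence.
\end{proof}

\begin{remark}{\rm
In Theorems \ref{main} and \ref{graded} the total space cannot always be
an open subset of a smooth toric variety. If the critical scheme $Y$ of a
function on $X$ is smooth, the Hessian identifies $\cN_{Y/X}$ with its
dual. Hence $\ch_3(\cT_Y)=\ch_3(\cT_X)|_Y.$ In the toric case the class
of $\cT_X$ is a combination of classes of line bundles, so $\ch_3(\cT_Y)$
would be a combination of cubes of divisors. But for
$Y=\mathrm{Gr}(2,5)$ we have $\ch_3(\cT_Y)=\frac56(c_1^3-3c_1c_2),$ where
$c_j$ are the Chern classes of the dual tautological subbundle, and the
classes $c_1^3$ and $c_1c_2$ are linearly independent.}
\end{remark}

Finally, for a projective variety we construct a model whose potential is
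a projective morphism.

\begin{theorem}\label{proj}
Let $Y$ be a smooth projective variety. There is a smooth variety
$\overline X$ and a flat projective morphism $W:\overline X\to\bbA^1$
whose fibers over all $\kk$-points are rational, with the following
properties. The morphism $W$ is smooth outside a subvariety of the fiber
$\overline X_0$ isomorphic to $Y.$ Along this subvariety $W$ is, in
\'etale coordinates, a split nondegenerate quadratic form in the normal
directions. There are equivalences
$$
\MF(Y,0)\cong\MF(\overline X,W)\cong\dsing{\overline X_0}.
$$
\end{theorem}
\begin{proof}
Let $P$ be a projective space and $T=P\times\mathrm{Gr}.$ We first
compactify $U$ by three blow-ups of $T\times\bbP^1$ with smooth centers.
Blow up $Y'\times0.$ The strict transform of $Y'\times\bbP^1$ meets the
exceptional divisor in a copy of $Y';$ blow up this copy. The new
exceptional divisor is a projective bundle over $Y';$ blow up its
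restriction to $Y\subset Y'.$ In the notation of the proof of Lemma
\ref{degen}, these blow-ups have charts obtained by adjoining first
$x/t,$ then $x/t^2,$ and then $z/t.$ So $U$ is an open subset of a smooth
projective rational variety that maps to $T.$ The projective completion
of the pullback of $\cE^\vee$ to this variety is a smooth projective
rational variety $\overline U'$ containing $U'.$

Embed $Y$ in the divisor (\ref{divisor}) as the zero section. The closure
of $Y\times\Gm$ in the zero section $U\subset U'$ is $Y\times\bbA^1,$ and
it meets $D$ transversally along $Y.$ Therefore the normal bundle of $Y$
in $\over\!\!\!\!\phantom{U}$ $\overline U'$ is
$\cV\oplus\cV^\vee\oplus\cO_Y.$ Let $Z$ be the blow-up of $\overline U'$
along $Y.$ Denote by $\Pi$ the exceptional divisor and by $(v:q:\tau)$
the points of its fibers. Let $\lambda$ be the coordinate on $\bbA^1,$
and define a subvariety $\Gamma\subset\Pi\times\bbA^1$ by the equation
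$$
\langle q,v\rangle=\lambda\tau^2.
$$
Over the open subset $\Pi^\circ=\{\tau\ne0\},$ which is isomorphic to
$\Tot(\cV\oplus\cV^\vee),$ it is the graph of $f=\langle q,v\rangle.$ At
the points with $\tau=0$ it is smooth over $\bbA^1,$ since the
differential of the form $\langle q,v\rangle$ vanishes only at $v=q=0.$
In particular, $\Gamma$ is smooth.

Let $\overline X$ be the blow-up of $Z\times\bbA^1$ along $\Gamma,$ and
put $W=\lambda.$ Then $\overline X$ is smooth, and $W$ is flat and
projective. Each fiber $\Gamma_\lambda$ has codimension two in $Z,$ so
its preimage has dimension $\dim Z-1.$ As in Lemma \ref{extend}\,b), the
fibers of $W$ are integral and birational to $Z.$ Hence they are
rational.

Put $Z^\circ=Z\setminus(\Pi\setminus\Pi^\circ).$ The linear model $X$
that Lemma \ref{extend} associates with the divisor
$\Pi^\circ\subset Z^\circ$ and the function $f$ is an open subset of
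$\overline X.$ It contains all critical points of $W.$ Indeed, near
$(\Pi\setminus\Pi^\circ)\times\bbA^1$ the center $\Gamma$ is smooth over
$\bbA^1,$ and so is the blow-up. The remaining points of
$\overline X\setminus X$ lie on the strict transform of
$\Pi^\circ\times\bbA^1.$ It is isomorphic to $\Pi^\circ\times\bbA^1,$ and
the restriction of $W$ to it is the second projection.

By (\ref{crit}) we have $\Crit(W)\cong\Crit(f)=Y.$ If we extend local
fiber coordinates $v_j,q_j$ from $\Pi^\circ$ to $Z^\circ,$ formula
(\ref{local}) becomes $W=\sum q_jv_j+sp.$ This gives the required normal
form. Finally, Propositions \ref{knorrer} and \ref{known} give
$$
\MF(Y,0)\cong\MF(\Pi^\circ,f)\cong\MF(X,W)\cong\dsing{X_0}
\cong\dsing{\overline X_0},
$$
and the last category is $\MF(\overline X,W).$
\end{proof}

\end{document}
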